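\documentclass[a4paper,12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}

\title[KMS states from one linear equation]{KMS states on the Toeplitz algebras of finite graphs from one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a finite directed graph with vertex matrix $A$. For $\beta>\ln\rho(A)$, an Huef, Laca, Raeburn and Sims parametrised the KMS$_\beta$ states for the gauge dynamics on the Toeplitz algebra of $E$. We give a simpler proof of their theorem. The KMS condition is equivalent to a linear equation $\phi-\phi\circ L=\omega$, where $L$ is a fixed positive map and $\omega$ is a vacuum functional. One geometric series then constructs the states and shows that there are no others.
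\end{abstract}
\maketitle

The gauge dynamics on the Cuntz algebra $\mathcal{O}_n$ admits just one KMS state, and its inverse temperature is $\ln n$ \cite{OP}. The same is true for the Cuntz-Krieger algebra of an irreducible matrix $A$, with the spectral radius $\rho(A)$ in place of $n$ \cite{EFW}. The Toeplitz extensions of these algebras behave differently, and have KMS states at all large inverse temperatures \cite{Ev,EL,LN}. For an arbitrary finite graph $E$ with vertex matrix $A$, an Huef, Laca, Raeburn and Sims showed that when $\beta>\ln\rho(A)$, the KMS$_\beta$ states of the Toeplitz algebra $\T C^*(E)$ form an explicit simplex with one extreme point for each vertex \cite[Theorem~3.1]{aHLRS}.

Their proof has two halves. One builds states on the space of finite paths and checks that they are KMS, and the other shows that every KMS state has been found. Both rest on a criterion which is verified case by case on pairs of spanning elements. The survey \cite{aHR} takes the same route. Later treatments are more general, and use partial actions \cite{CL}, Hilbert bimodules \cite{K} or groupoids \cite{BT}.

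Here we obtain both halves from one observation about the positive map $L(a)=e^{-\beta}\sum_{f\in E^1}s_f^*as_f$. Because the generators $s_f$ have orthogonal ranges,
\[
(\id-L)(s_fa)=s_fa-e^{-\beta}p_{s(f)}as_f.
\]
Apart from the vertex projection $p_{s(f)}$, the right-hand side is exactly what a KMS$_\beta$ state has to annihilate. So a state $\phi$ is KMS$_\beta$ precisely when $\phi\circ(\id-L)$ vanishes on every $s_fa$, and a hermitian functional with this property is just a list of numbers indexed by the vertices. When $\beta>\ln\rho(A)$ the map $\id-L$ has a positive inverse, and the theorem follows.

We set up notation and describe the vacuum functionals in \S\ref{sec:back}. In \S\ref{sec:char} we turn the KMS condition into a linear equation, and in \S\ref{sec:large} we solve it. These sections use no result from \cite{aHLRS}. In \S\ref{sec:lit} we say which ingredients come from earlier work, and compare the proofs.

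\section{Background}\label{sec:back}

Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph, which may have sinks, sources and multiple edges. As in \cite{R}, a path $\mu=\mu_1\cdots\mu_n$ of length $|\mu|=n$ has $s(\mu_i)=r(\mu_{i+1})$, and vertices are paths of length $0$. We write $E^n$ for the paths of length $n$ and $E^*$ for all finite paths. A vertex on the left or right of these symbols prescribes the range or source, respectively. The vertex matrix is $A(v,w)=|vE^1w|$, so that $A^n(v,w)=|vE^nw|$.

The Toeplitz algebra $\T C^*(E)$ \cite{FR} is the universal $C^*$-algebra generated by mutually orthogonal projections $\{p_v:v\in E^0\}$ and partial isometries $\{s_f:f\in E^1\}$ such that
\begin{equation}\label{TCK}
s_f^*s_f=p_{s(f)}\quad\text{and}\quad \sum_{f\in vE^1}s_fs_f^*\leq p_v.
\end{equation}
These relations give $\sum_vp_v=1$ and
\begin{equation}\label{rels}
s_f=p_{r(f)}s_fp_{s(f)},\qquad s_g^*s_f=\delta_{f,g}\,p_{s(f)}.
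\end{equation}
(For $g\neq f$, note that $s_gs_g^*\leq 1-s_fs_f^*$, and hence $s_f^*s_gs_g^*s_f=0$.) We put $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ and $s_v=p_v$. The gauge action $\gamma$ of $\TT$ fixes each $p_v$ and satisfies $\gamma_z(s_f)=zs_f$, and the dynamics is $\alpha_t=\gamma_{e^{it}}$.

The $*$-algebra generated by the $p_v$ and $s_f$ is dense, $\alpha$-invariant and consists of analytic elements. So a state $\phi$ is a KMS$_\beta$ state if and only if $\phi(ba)=\phi(a\alpha_{i\beta}(b))$ for all $b$ in this $*$-algebra and all $a\in\T C^*(E)$ (see \cite[\S5.3.1]{BR}). If this holds for $b_1$ and $b_2$, then it holds for $b_1b_2$, because
\[
\phi(b_1b_2a)=\phi(b_2a\alpha_{i\beta}(b_1))=\phi(a\alpha_{i\beta}(b_1)\alpha_{i\beta}(b_2)).
\]
The condition for $b=s_f^*$ is the complex conjugate of the one for $b=s_f$. Thus $\phi$ is a KMS$_\beta$ state if and only if
\begin{equation}\label{KMS}
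\phi(p_va)=\phi(ap_v)\quad\text{and}\quad\phi(s_fa)=e^{-\beta}\phi(as_f)\quad\text{for all $v$, $f$ and $a$.}
\end{equation}
In \cite{aHLRS}, KMS$_0$ states are also required to be $\alpha$-invariant. We do not assume this, but Theorem~\ref{main} shows that it is automatic in our range of $\beta$, so the theorem holds under either convention.

We call the functionals in the following lemma \emph{vacuum functionals}.

\begin{lem}\label{vacuum}
For each $\epsilon\in\RR^{E^0}$ there is exactly one bounded hermitian functional $\omega_\epsilon$ on $\T C^*(E)$ such that
\[
\omega_\epsilon(p_v)=\epsilon_v\quad\text{and}\quad\omega_\epsilon(s_fa)=0\quad\text{for all $v$, $f$ and $a$.}
\]
It is gauge-invariant, satisfies $\omega_\epsilon(p_va)=\omega_\epsilon(ap_v)$, and is positive if $\epsilon\geq0$.
\end{lem}

\begin{proof}
By \eqref{rels}, a nonzero word in the generators and their adjoints reduces to some $p_v$, or to a word which begins with some $s_f$ or ends with some $s_f^*$. A hermitian functional which vanishes on every $s_fa$ also vanishes on every $as_f^*$. This gives uniqueness.

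For existence, let $\{h_\mu\}$ be the usual basis of $\ell^2(E^*)$. Let $\pi(p_v)$ be the projection onto $\ell^2(vE^*)$, and let $\pi(s_f)h_\mu$ be $h_{f\mu}$ if $s(f)=r(\mu)$ and $0$ otherwise. These operators satisfy \eqref{TCK}, and so define a representation $\pi$. Since $\pi(s_f)^*h_v=0$ and $\pi(p_w)h_v=\delta_{v,w}h_v$, the functional
\[
\omega_\epsilon(a)=\sum_{v\in E^0}\epsilon_v\,(\pi(a)h_v\,|\,h_v)
\]
has the stated properties; gauge invariance follows from uniqueness.
\end{proof}

\section{Characterising KMS states}\label{sec:char}

Fix $\beta\in\RR$, and define a positive linear map $L$ on $\T C^*(E)$ by
\[
L(a)=e^{-\beta}\sum_{f\in E^1}s_f^*as_f.
\]
It commutes with the gauge action, and \eqref{rels} gives
\begin{equation}\label{L}
L(s_fa)=e^{-\beta}p_{s(f)}as_f\quad\text{and}\quad
L(p_va)=e^{-\beta}\sum_{f\in vE^1}s_f^*as_f=L(ap_v).
\end{equation}
For a state $\phi$, we write $m^\phi$ for the vector $(\phi(p_v))_{v\in E^0}$.

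\begin{prop}\label{char}
A state $\phi$ of $\T C^*(E)$ is a KMS$_\beta$ state if and only if
\begin{equation}\label{eqn}
\phi-\phi\circ L=\omega_\epsilon
\end{equation}
for some $\epsilon\in[0,\infty)^{E^0}$. In that case $\epsilon=(I-e^{-\beta}A)m^\phi$.
\end{prop}

\begin{proof}
The functional $\omega:=\phi-\phi\circ L$ is bounded and hermitian, and by \eqref{L} it agrees with $\phi$ on $p_va-ap_v$. So \eqref{eqn}, like the KMS condition, implies that $\phi(p_va)=\phi(ap_v)$ for all $v$ and $a$, and we may assume this. Then \eqref{L} gives
\[
\omega(s_fa)=\phi(s_fa)-e^{-\beta}\phi(p_{s(f)}as_f)=\phi(s_fa)-e^{-\beta}\phi(as_f).
\]
By \eqref{KMS} and Lemma~\ref{vacuum}, $\phi$ is therefore a KMS$_\beta$ state if and only if $\omega=\omega_\epsilon$ for some $\epsilon\in\RR^{E^0}$. When this happens,
\[
\epsilon_v=\omega(p_v)=\phi(p_v)-e^{-\beta}\sum_{f\in vE^1}\phi(s_f^*s_f)=\phi\Big(p_v-\sum_{f\in vE^1}s_fs_f^*\Big)\geq0,
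\]
and the third expression is the $v$th entry of $(I-e^{-\beta}A)m^\phi$.
\end{proof}

\section{KMS states at large inverse temperatures}\label{sec:large}

We can now prove \cite[Theorem~3.1]{aHLRS}. We read $\ln0$ as $-\infty$, so that every real $\beta$ is allowed when $\rho(A)=0$.

\begin{thm}[an Huef, Laca, Raeburn and Sims]\label{main}
Let $E$ be a finite directed graph with vertex matrix $A$, and let $\beta>\ln\rho(A)$. For $\epsilon\in[0,\infty)^{E^0}$, write $m=(I-e^{-\beta}A)^{-1}\epsilon$.
\begin{enumerate}
\item\label{a} Each $y_v:=\sum_{\mu\in E^*v}e^{-\beta|\mu|}$ belongs to $[1,\infty)$. The vector $m$ is a probability measure on $E^0$ if and only if $\epsilon$ belongs to
\[
\Sigma_\beta:=\{\epsilon\in[0,\infty)^{E^0}:\epsilon\cdot y=1\}.
\]
\item\label{b} For each $\epsilon\in\Sigma_\beta$, the system $(\T C^*(E),\alpha)$ has a gauge-invariant KMS$_\beta$ state $\phi_\epsilon$ such that
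\begin{equation}\label{formula}
\phi_\epsilon(s_\mu s_\nu^*)=\delta_{\mu,\nu}e^{-\beta|\mu|}m_{s(\mu)}\quad\text{for all $\mu,\nu\in E^*$.}
\end{equation}
\item\label{c} The map $\epsilon\mapsto\phi_\epsilon$ is an affine homeomorphism of $\Sigma_\beta$ onto the set of KMS$_\beta$ states, with inverse $\phi\mapsto(I-e^{-\beta}A)m^\phi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{a}]
Since $\rho(e^{-\beta}A)<1$, the series $\sum_{n\geq0}e^{-\beta n}A^n$ converges to $G:=(I-e^{-\beta}A)^{-1}$. So $G(w,v)=\sum_{\mu\in wE^*v}e^{-\beta|\mu|}$, and $y_v=\sum_wG(w,v)$ is finite. The path $\mu=v$ contributes $1$ to $y_v$. The vector $m=G\epsilon$ is nonnegative, and its entries add up to $\epsilon\cdot y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{b}]
Taking $a=1$ in the second formula of \eqref{L} and iterating gives
\begin{equation}\label{Lp}
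L^n(p_v)=\sum_{w\in E^0}e^{-\beta n}A^n(v,w)p_w.
\end{equation}
Hence $\sum_n\|L^n(1)\|\leq\sum_{v,w}G(v,w)<\infty$. For self-adjoint $a$ with $\|a\|\leq1$, positivity gives $-L^n(1)\leq L^n(a)\leq L^n(1)$, and so $\|L^n\|\leq2\|L^n(1)\|$. Thus $\sum_nL^n$ converges in norm to an inverse for $\id-L$. For every $\epsilon\in[0,\infty)^{E^0}$, equation \eqref{eqn} therefore has exactly one bounded solution, namely
\begin{equation}\label{series}
\phi_\epsilon:=\sum_{n=0}^\infty\omega_\epsilon\circ L^n.
\end{equation}
Each term is positive and gauge-invariant, and hence so is $\phi_\epsilon$. By \eqref{Lp} we have $\phi_\epsilon(p_v)=(G\epsilon)_v=m_v$, and so $\phi_\epsilon(1)=\epsilon\cdot y$. Thus for $\epsilon\in\Sigma_\beta$ the functional $\phi_\epsilon$ is a state, and it is a KMS$_\beta$ state by Proposition~\ref{char}.

If $|\mu|\neq|\nu|$, then gauge invariance gives $\phi_\epsilon(s_\mu s_\nu^*)=0$. If $|\mu|=|\nu|$, then the KMS condition and \eqref{rels} give
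\[
\phi_\epsilon(s_\mu s_\nu^*)=e^{-\beta|\mu|}\phi_\epsilon(s_\nu^*s_\mu)=\delta_{\mu,\nu}e^{-\beta|\mu|}m_{s(\mu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{c}]
By Proposition~\ref{char}, a KMS$_\beta$ state $\phi$ solves \eqref{eqn} for $\epsilon=(I-e^{-\beta}A)m^\phi\geq0$. The solution is unique, so $\phi=\phi_\epsilon$ and $\epsilon\cdot y=\phi(1)=1$. Conversely, $m^{\phi_\epsilon}=G\epsilon$ for every $\epsilon\in\Sigma_\beta$. So the two maps are mutually inverse. Both are restrictions of linear maps which are continuous for the weak* topology.
\end{proof}

\begin{rmk}
The set $\Sigma_\beta$ is the simplex with extreme points $y_v^{-1}\delta_v$ for $v\in E^0$. So the KMS$_\beta$ states form a simplex of dimension $|E^0|-1$.
\end{rmk}

\section{Connections with the literature}\label{sec:lit}

\subsection{States on the path space}
Expanding the powers of $L$ in \eqref{series} gives
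\[
\phi_\epsilon(a)=\sum_{\mu\in E^*}e^{-\beta|\mu|}\epsilon_{s(\mu)}(\pi(a)h_\mu\,|\,h_\mu).
\]
This is how $\phi_\epsilon$ is defined in \cite{aHLRS}. It is also the graph case of the Gibbs states in the proof of \cite[Theorem~2.1]{LN}, which build on an idea of Evans \cite{Ev}. So the series is not new, and what changes is the reason why it classifies the KMS states.

In \cite{aHLRS}, this sum is evaluated on each $s_\mu s_\nu^*$. The values are then fed into \cite[Proposition~2.1]{aHLRS}, whose proof computes both sides of the KMS condition on all products $(s_\mu s_\nu^*)(s_\sigma s_\tau^*)$. The shortest alternative that we can extract from the literature is to specialise \cite{LN}. One writes the sum as a trace against a density operator, commutes that operator past the generators, and uses cyclicity of the trace. A second argument, which evaluates an arbitrary KMS state on the spanning family and compares the answers, is then needed for surjectivity.

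Our proof has no case analysis, no density operator and no such second argument, because \eqref{eqn} is both necessary and sufficient and has only one solution. The formula \eqref{formula} is read off at the end, and the classification does not depend on it. The path space is used only to show that the vacuum functionals exist. Some input of this kind is unavoidable, since the theorem implies that each projection $p_v-\sum_{f\in vE^1}s_fs_f^*$ is nonzero.

\subsection{Transfer operators}
Maps like $L$ are familiar. Pinzari, Watatani and Yonetani \cite[\S2]{PWY} use them on the fixed-point algebra of a circle action, and identify KMS states with tracial eigenvectors of the transposed map. In their setting the analogue of $\sum_fs_fs_f^*$ is $1$, so there is no vacuum term. Laca and Neshveyev \cite[\S2]{LN} use a transfer operator $F$ on the traces of the coefficient algebra, and write traces of finite type as $\tau=\sum_nF^n\tau_0$ with $\tau_0=\tau-F\tau$. This last equation is the restriction of \eqref{eqn} to the span of the $p_v$. Our normalised positive vacuum functionals are their generalised Fock states, and are the ground states of \cite[\S5]{aHLRS}.

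The difference here is that $L$ acts on the whole Toeplitz algebra. Thus we have no trace property to check separately, and no functional to extend from a subalgebra.

\subsection{Reconstruction formulas}
Laca and Raeburn \cite[\S10]{LR} recover a low-temperature KMS state from its compression to a vacuum projection, by approximating the identity with sums of translates of that projection. Versions of their formula appear in \cite[Proposition~7.2]{LRR} and, for Hilbert bimodules of finite rank, in \cite{K}. These formulas are summed forms of the ``only if'' direction of Proposition~\ref{char}. What we have not found in the literature is the converse, that the one-step equation \eqref{eqn} already implies the KMS condition. It is this equivalence which lets one inversion prove the whole theorem.

\end{document}
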